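\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sing}{{\rm Sing}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title{Chromatic numbers of graphs with prescribed Hom complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsushita proved that, for a fixed finite graph $T$, the homotopy type of $\Hom(T,G)$ does not bound the chromatic number of a non-bipartite graph $G$ from above. We determine exactly which chromatic numbers occur. Let $\F$ be a family of finite connected graphs of bounded diameter. We show that the graphs whose Hom complexes are naturally equivalent to those of $G$ on $\F$ realize precisely the cardinals $n \geq c_\F(G)$, where $c_\F(G)$ is defined by a homotopy limit.

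Finite graphs suffice when $G$ and $n$ are finite and $\F$ is closed under images, but not in general. For families closed under connected subgraphs, we show that bounded diameter, up to folds, is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

Lov\'asz's solution of the Kneser conjecture \cite{Lovasz} bounds the chromatic number $\chi(G)$ from below by the connectivity of a space homotopy equivalent to the Hom complex $\Hom(K_2,G)$. Babson and Kozlov \cite{BK1, BK2} obtained such bounds from $\Hom(T,G)$ for other graphs $T$. These arguments use the naturality of $\Hom(T,G)$ in $T$, usually through a group acting on $T$.

How much do these spaces know about $\chi(G)$? Walker \cite{Walker} found two graphs with different chromatic numbers whose complexes $\Hom(K_2,-)$ are $\Z_2$-homotopy equivalent. Matsushita \cite[Theorems 1.1 and 5.1]{M1} proved that every non-bipartite graph $G$ lies in graphs $H$ of arbitrarily large chromatic number such that $\Hom(T,G) \to \Hom(T,H)$ is a homotopy equivalence for all $T$ in a given family of bounded diameter. The equivalence is $\Z_2$-equivariant for involutions flipping an edge. In the other direction, the work of Dochtermann and Schultz \cite{DS} shows that ${\rm ind}_{\Z_2}(\Hom(K_2,G))+2$ is the best lower bound obtainable from the $\Z_2$-homotopy type of $\Hom(K_2,G)$. For related results see \cite{Csorba, M2, M4} and the survey \cite{DM}.

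In this paper we find all the chromatic numbers that occur, for arbitrary $T$. Graphs are simple and may be infinite, and $\chi(G)$ is a cardinal. The letter $\F$ always denotes a family of finite connected graphs, each having an edge. A graph homomorphism $G \to H$ is an \emph{$\F$-equivalence} if it induces a homotopy equivalence $\Hom(T,G) \to \Hom(T,H)$ for every $T \in \F$. Two graphs are \emph{$\F$-equivalent} if a zigzag of $\F$-equivalences joins them.

Let $T[d]$ be the graph obtained from $T$ by replacing each vertex with $d+1$ twins. Let $\C = \C_\F(G)$ be the category whose objects are the homomorphisms $u : U \to G$, where $U = T[d]$ with $T \in \F$ and $d \geq 0$, and whose morphisms are the homomorphisms over $G$. For a graph $K$, put
\[
\Lambda(K) = \holim_{(U,u) \in \C^{\rm op}} \Hom(U,K), \qquad
c_\F(G) = \min \{ n \mid \Lambda(K_n) \neq \emptyset \}.
\]
Thus $c_\F(G)$ is the least number of colors with which the graphs $U$ over $G$ can be colored compatibly up to coherent homotopy.

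We call $\F$ \emph{closed} if the image of every multi-homomorphism from a member of $\F$ is isomorphic to a member of $\F$. The graphs of diameter at most $r$ form a closed family for each $r \geq 2$, and so do the complete $k$-partite graphs. Our main result is the following.

\begin{thm} \label{main}
Let $\F$ be a family of bounded diameter, $G$ a non-bipartite graph, and $n$ a cardinal. There is a graph $H$ which is $\F$-equivalent to $G$ and satisfies $\chi(H) = n$ if and only if $n \geq c_\F(G)$. If $\F$ is closed and $G$ and $n$ are finite, then $H$ can be taken finite.
\end{thm}

So these Hom complexes, with all their naturality, give the inequality $\chi(G) \geq c_\F(G)$ and exclude no other value. In the range $n \geq \chi(G)$ we prove a more precise statement, which contains the theorem of \cite{M1}.

\begin{thm} \label{raise}
Let $G$ be a non-bipartite graph, $r$ a positive integer, and $n \geq \chi(G)$ a cardinal. There is a graph $H$ with $\chi(H) = n$, containing $G$ as an induced subgraph, such that $\Hom(T,G) \to \Hom(T,H)$ is an ${\rm Aut}(T)$-homotopy equivalence for every finite graph $T$ whose components have diameter at most $r$. If $G$ and $n$ are finite then so is $H$, and if $G$ is connected then so is $H$.
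\end{thm}

For complete graphs the threshold is an equivariant index. We write $\Sym_k$ for the symmetric group.

\begin{cor} \label{complete}
Let $G$ be a finite non-bipartite graph and let $k \geq 2$ and $n \geq 0$ be integers. There is a finite graph $H$ with $\chi(H) = n$ and $\Hom(K_k,H) \simeq_{\Sym_k} \Hom(K_k,G)$ if and only if there is an $\Sym_k$-map $\Hom(K_k,G) \to \Hom(K_k,K_n)$. For $k = 2$ the condition is $n \geq {\rm ind}_{\Z_2}(\Hom(K_2,G)) + 2$.
\end{cor}

One would like to remove the two hypotheses on $\F$ from Theorem \ref{main}. Neither can be removed. First, the finiteness assertion fails for families which are not closed, even for a single graph.

\begin{thm} \label{finite}
For every integer $n$ there are finite connected graphs $T$ and $G$, with $G$ non-bipartite, such that $c_{\{T\}}(G) \leq 25$, while every finite graph $\{T\}$-equivalent to $G$ has chromatic number at least $n$.
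\end{thm}

Second, we classify the subgraph-closed families whose Hom complexes give no upper bound.

\begin{thm} \label{dichotomy}
Suppose that $\F$ contains every connected subgraph, having an edge, of each of its members. Then exactly one of the following holds.
\begin{itemize}
\item[(1)] There is $r$ such that every member of $\F$ folds to a graph of diameter at most $r$. In this case, every non-bipartite graph $G$ is $\F$-equivalent to graphs of every chromatic number $n \geq \chi(G)$.
\item[(2)] There is a finite connected graph $G$ such that every graph $\F$-equivalent to $G$ has chromatic number exactly $3$.
\end{itemize}
\end{thm}

The lower bound in Theorem \ref{main} concerns equivalences which are natural in $T$. For the bare homotopy type of one complex $\Hom(T,G)$, Theorem \ref{raise} shows that the set of chromatic numbers of non-bipartite graphs realizing it is closed upward, but we do not identify its least element.

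The proofs run as follows. In Section 3 we construct homotopy colimits of graphs. They generalize the double mapping cylinders of \cite{M1} (see also \cite{GS}), and are related to the twisted products of \cite{Csorba, DS, M2}. In Section 4 we prove Theorem \ref{raise}. As in \cite{M1}, we attach a highly chromatic graph to $G$ by a cylinder. Graphs of large girth, which are used there, are always countably colorable, so we use oriented graphs whose short closed walks are balanced. In Section 5 we rebuild $G$ as a homotopy colimit of small graphs, and turn a point of $\Lambda(K_n)$ into a coloring of the result. Sections 6 and 7 prove Theorems \ref{finite} and \ref{dichotomy}.

\section{Preliminaries}

We identify a poset with its classifying space. In Sections 3--5, $r \geq 2$ is a fixed integer, and a graph is \emph{small} if it is finite and connected, has an edge, and has diameter at most $r$.

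\subsection{Hom complexes}

Let $T$ be a finite graph. A \emph{multi-homomorphism} $\eta$ from $T$ to $G$ assigns to each vertex $t$ a finite non-empty set $\eta(t) \subset V(G)$, so that $t \sim t'$ implies $\eta(t) \times \eta(t') \subset E(G)$. These form the poset $\Hom(T,G)$ under inclusion. Allowing infinite sets $\eta(t)$ does not change the homotopy type. The \emph{image} of $\eta$ is the subgraph with vertex set $\bigcup_t \eta(t)$ and edge set $\bigcup_{t \sim t'} \eta(t) \times \eta(t')$. If $T$ is small, so is the image.

A point $z$ of the space $\Hom(T,G)$ lies in the interior of the simplex of a unique chain. We write $\supp z$ for the largest element of that chain. Supports commute with the maps induced by homomorphisms, and $\{ z \mid \supp z \geq \eta \}$ is open for each $\eta$.

We write $B(G) = \Hom(K_2,G)$, a free $\Z_2$-space. Its components correspond to the components of $K_2 \times G$ having an edge. Hence $G$ is non-bipartite if and only if the involution preserves some component of $B(G)$.

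The simplicial set $\Sing(T,G)$ has as $d$-simplices the homomorphisms $T[d] \to G$. Its realization is naturally homotopy equivalent to $\Hom(T,G)$; see \cite{M3} and \cite[Section 3.1]{M2}.

\subsection{$\times$-homotopy}

Homomorphisms $f,g : G \to H$ are \emph{close} if $v \sim w$ implies $f(v) \sim g(w)$. Then $f_*\eta \leq f_*\eta \cup g_*\eta \geq g_*\eta$, so $f$ and $g$ induce homotopic maps $\Hom(T,G) \to \Hom(T,H)$. The same holds in the first variable \cite{Dochtermann}.

If $v \neq w$ and $N(v) \subset N(w)$, deleting $v$ is called a \emph{fold}. A graph admitting no fold is \emph{stiff}. The retraction sending $v$ to $w$ is close to the identity, so folds in either variable induce homotopy equivalences of Hom complexes. In particular, an $\F$-equivalence induces a homotopy equivalence on $\Hom(T[d],-)$ for all $T \in \F$ and $d \geq 0$.

\subsection{Tools from algebraic topology}

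We use the following standard facts. For (A)--(D) see \cite{BoK, Hirschhorn, WZZ}, for (E) see \cite{Bredon}, and for (F) see \cite[\S 16]{Munkres}.

\begin{itemize}
\item[(A)] Homotopy limits and colimits send objectwise weak equivalences to weak equivalences. In particular, a homotopy limit of contractible spaces is non-empty.
\item[(B)] A CW-complex covered by subcomplexes is homotopy equivalent, by the canonical map, to the homotopy colimit of their finite intersections.
\item[(C)] Let $f : P \to Q$ be order-preserving. If every $f^{-1}(Q_{\geq q})$ is contractible, then $\hocolim_P Df \to \hocolim_Q D$ is a weak equivalence for every diagram $D$ on $Q$.
\item[(D)] If every $f^{-1}(Q_{\leq q})$ is contractible, then $f$ is a homotopy equivalence.
\item[(E)] Let $\Gamma$ be a finite group. A map of $\Gamma$-CW-complexes is a $\Gamma$-homotopy equivalence if it is a homotopy equivalence on the fixed set of every subgroup.
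\item[(F)] Given an open cover of a possibly infinite simplicial complex, there is a subdivision in which the closed star of each vertex lies in a member of the cover.
\end{itemize}

\section{Homotopy colimits of graphs}

Let $\Sigma$ be a simplicial complex. A \emph{system of graphs} on $\Sigma$ consists of a graph $S_\sigma$ for each non-empty simplex $\sigma$, and homomorphisms $S_\tau \to S_\sigma$, $v \mapsto v_\sigma$, for $\sigma \subset \tau$, compatible with composition.

Put $m = r+1$. We define a graph $M = M(\Sigma,S)$. Its vertices are the pairs $(v,x)$, where $x : V(\Sigma) \to \{0,\dots,m\}$ has maximum $m$, the support $\supp x$ is a simplex of $\Sigma$, and $v$ is a vertex of $S_{\supp x}$. Two vertices $(v,x)$ and $(w,y)$ are adjacent if
\[
|x(a) - y(a)| \leq 1 \text{ for all } a \in V(\Sigma), \quad \text{and} \quad v_\rho \sim w_\rho, \text{ where } \rho = \supp x \cap \supp y .
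\]
The first condition guarantees $\rho \neq \emptyset$. The graph $M$ is simple, and it is finite if $\Sigma$ and all the $S_\sigma$ are.

Let $M_\sigma$ be the subgraph induced by the vertices $(v,x)$ with $\sigma \subset \supp x$. We have homomorphisms
\[
p_\sigma : M_\sigma \to S_\sigma, \ (v,x) \mapsto v_\sigma, \qquad
i_\sigma : S_\sigma \to M_\sigma, \ v \mapsto (v, m 1_\sigma),
\]
where $1_\sigma$ is the indicator function. The maps $p_\sigma$ are natural in $\sigma$.

\begin{prop} \label{hocolim}
For every small graph $T$, the maps
\[
\Hom(T,M) \longleftarrow \hocolim_\sigma \Hom(T,M_\sigma) \longrightarrow \hocolim_\sigma \Hom(T,S_\sigma)
\]
are homotopy equivalences.
\end{prop}

\begin{proof}
Let $\eta \in \Hom(T,M)$. Choose a vertex $(v,x)$ of its image, and $a$ with $x(a) = m$. The image has diameter less than $m$, so it lies in $M_{\{a\}}$. Hence the subcomplexes $\Hom(T,M_{\{a\}})$ cover $\Hom(T,M)$. The intersection of those indexed by a finite set $\sigma$ is $\Hom(T,M_\sigma)$ if $\sigma$ is a simplex, and is empty otherwise. So the left map is a homotopy equivalence by (B).

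For the right map we use (A). Since $p_\sigma i_\sigma = {\rm id}$, it suffices to join the identity of $M_\sigma$ to $i_\sigma p_\sigma$ by a sequence of homomorphisms in which consecutive terms are close.

First, for $t = 0,\dots,m$, replace $x(a)$ by $\max(x(a),t)$ for all $a \in \sigma$. This leaves supports unchanged. Then, for $t = m,\dots,0$, replace $x(a)$ by $\min(x(a),t)$ for all $a \notin \sigma$. The support changes only at $t = 0$, when it becomes $\sigma$ and we replace $v$ by $v_\sigma$. Suppose $(v,x) \sim (w,y)$, and apply equal or consecutive terms of this sequence to the two vertices. The new coordinates still differ by at most $1$. The new supports meet in $\rho = \supp x \cap \supp y$ or in $\sigma \subset \rho$, where the images of $v$ and $w$ are adjacent. So the new vertices are adjacent, as required.
\end{proof}

\section{Raising the chromatic number}

In this section we prove Theorem \ref{raise}. For an oriented graph, put $\omega(x,y) = 1$ and $\omega(y,x) = -1$ when there is an arc from $x$ to $y$. For a walk $W$, let $\omega(W)$ be the sum over its steps. The orientation is \emph{$L$-balanced} if $\omega(W) = 0$ for every closed walk $W$ of length at most $L$.

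The graphs in the next proof are the Specker graphs of Erd\H{o}s and Hajnal \cite{EH}.

\begin{lem} \label{specker}
For every $L \geq 2$ and every cardinal $n$, there is a graph $X$ with an $L$-balanced orientation and $\chi(X) = n$. It can be taken finite if $n$ is finite.
\end{lem}

\begin{proof}
Let $\kappa$ be an infinite cardinal and $\ell = 2L^2+L+1$. The vertices of $X_\kappa$ are the increasing sequences $x = (x_1,\dots,x_\ell)$ in $\kappa$. There is an arc from $x$ to $y$ if $x_{i+L} < y_i < x_{i+L+1}$, each inequality being required whenever its indices lie in $[1,\ell]$.

Suppose that a closed walk starting at $x$ has $a$ forward and $b$ backward steps, with $a > b$ and $a+b \leq L$. Start at the entry of index $i_0 = L^2+1$. Decrease the index by $L$ at each forward step, and increase it by $L+1$ at each backward step. The index stays in $[1,\ell]$, and the corresponding entry increases strictly at every step. The final index is $i = i_0 - aL + b(L+1) \leq i_0$. This gives $x_{i_0} < x_i \leq x_{i_0}$, which is absurd. So there are no loops or opposite arcs, and the orientation is $L$-balanced.

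Let $\kappa$ be regular, and color the vertices with fewer than $\kappa$ colors. Call a sequence of length $\ell$ \emph{$c$-good} if it has color $c$. Call a shorter sequence $c$-good if it has unboundedly many $c$-good extensions by one entry. By regularity and downward induction, every increasing sequence is $c$-good for some $c$. Fix $c$ such that the empty sequence is $c$-good. We can choose entries in the order
\[
x_1 < \dots < x_{L+1} < y_1 < x_{L+2} < y_2 < \cdots,
\]
keeping the initial segments of both $x$ and $y$ $c$-good. This produces a monochromatic edge. As $X_\kappa$ has $\kappa$ vertices, $\chi(X_\kappa) = \kappa$. The same holds for singular $\kappa$, since $X_\kappa$ contains $X_\lambda$ for all regular $\lambda < \kappa$.

Finally, by the de Bruijn--Erd\H{o}s theorem, $X_{\aleph_0}$ has finite subgraphs of arbitrarily large chromatic number. Deleting vertices one at a time gives every finite value.
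\end{proof}

\begin{prop} \label{stretch}
Let $X$ have a $(2r+1)$-balanced orientation, and let $k = 2j+1 \geq 3$. Let $Y$ be the graph on $V(X) \times \{-kr,\dots,kr\}$ in which
\[
(x,t) \sim (y,s) \iff x \sim y \ \text{ and } \ |s - t - k\omega(x,y)| \leq 1 .
\]
Then $Y$ has a homomorphism to the cycle $C_k$, and the projection $\pi : Y \to X$ induces a homotopy equivalence $\Hom(T,Y) \to \Hom(T,X)$ for every small $T$.
\end{prop}

\begin{proof}
If $(x,t) \sim (y,s)$, then $|s-t| \in \{2j,2j+1,2j+2\}$, so $\lfloor s/2 \rfloor$ and $\lfloor t/2 \rfloor$ differ by $j$ or $j+1$. Hence $(x,t) \mapsto \lfloor t/2 \rfloor \bmod k$ is a homomorphism to the $k$-cycle on $\Z_k$ with edges $\{i,i+j\}$.

Let $\eta \in \Hom(T,X)$ have image $S$. By (D), it suffices to show that the poset $P = \{\theta \in \Hom(T,Y) \mid \pi_*\theta \leq \eta\}$ is contractible. Fix $x_0 \in V(S)$, and let $h(x)$ be the value of $\omega$ on a shortest path in $S$ from $x_0$ to $x$. Then $|h(x)| \leq r$. Since the orientation is $(2r+1)$-balanced, $h(y) - h(x) = \omega(x,y)$ for every edge $xy$ of $S$.

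On the part of $Y$ lying over $S$, use the coordinate $u = t - kh(x)$. Over each vertex $x$, it ranges over an interval of integers which contains $0$ and lies in $[-2kr,2kr]$. Over each edge of $S$, adjacency means $|u - u'| \leq 1$. Let $g_i$ replace $u$ by the nearest point of $[-i,i]$. The maps $g_0,\dots,g_{2kr}$ are homomorphisms commuting with $\pi$, consecutive ones are close, and the last is the identity. So the identity of $P$ is homotopic, within $P$, to $(g_0)_*$. The image of $(g_0)_*$ has a largest element, namely the lift of $\eta$ with $u = 0$. Hence $P$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{raise}]
We may assume $r \geq 2$. Choose an odd cycle $C_k$ in $G$. For a graph $X$ with a $(2r+1)$-balanced orientation, Proposition \ref{stretch} gives homomorphisms $X \leftarrow Y \to G$. These form a system on a $1$-simplex $\{a,b\}$, with $S_{\{a\}} = X$, $S_{\{b\}} = G$ and $S_{\{a,b\}} = Y$. Let $H(X)$ be the resulting graph $M$. It contains $X$ and $G$ as induced subgraphs, and the complement of $G$ is $M_{\{a\}}$, which maps to $X$. Hence
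\begin{equation} \label{bounds}
\chi(X) \leq \chi(H(X)) \leq \chi(G) + \chi(X).
\end{equation}

Let $T$ be small. Proposition \ref{hocolim} identifies $\Hom(T,G) \to \Hom(T,H(X))$ with the inclusion of $\Hom(T,G)$ into the double mapping cylinder of
\[
\Hom(T,X) \longleftarrow \Hom(T,Y) \longrightarrow \Hom(T,G).
\]
The left arrow is a homotopy equivalence, and therefore so is this inclusion.

The same conclusion holds for every finite $T$ whose components have diameter at most $r$. Indeed, $\Hom(-,G)$ takes disjoint unions to products, and $\Hom(K_1,G)$ is contractible. Let $\Gamma$ be a subgroup of ${\rm Aut}(T)$. If some orbit contains two adjacent vertices, then $\Gamma$ has no fixed points on either side. Otherwise the fixed sets are $\Hom(T/\Gamma,-)$, and the components of $T/\Gamma$ again have diameter at most $r$. By (E), the inclusion is an ${\rm Aut}(T)$-homotopy equivalence.

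It remains to choose $X$. If $n$ is infinite, take $\chi(X) = n$ and use (\ref{bounds}). If $n$ is finite, take a finite $X$ with $\chi(X) = n$. Let $X_i$ be the subgraph induced by its first $i$ vertices. Then $H(X_0) = G$. Moreover, $H(X_i)$ is obtained from $H(X_{i+1})$ by deleting a fiber of $p_{\{a\}}$, which is an independent set. So the chromatic number increases by at most one at each step, and it ends at a value at least $n$. Hence $H = H(X_i)$ has $\chi(H) = n$ for some $i$. This graph is finite if $G$ is.

If $G$ is connected, then $B(H) \simeq B(G)$ is connected. So $H$ becomes connected after its isolated vertices are deleted.
\end{proof}

\begin{rem}
The same $H$ works for every finite graph $T$, of any diameter, in which each vertex lies on an odd closed walk of length at most $r$. Such a walk in $H$ must meet $G$, since $X$ contains none. Hence $\Hom(T,H) = \Hom(T,M_{\{b\}}) \simeq \Hom(T,G)$. This shows that Theorem \ref{dichotomy} needs its hypothesis on subgraphs.
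\end{rem}

\section{Proof of the main theorem}

Throughout this section every member of $\F$ is small, $G$ is a graph, and $\C = \C_\F(G)$.

A \emph{resolution} of $G$ is a poset $Q$ with a functor $q \mapsto (S_q,u_q)$ from $Q$ to $\C$, satisfying the following condition. For every object $c$ of $\C$, the poset $c {\downarrow} Q$ of pairs $(q,f)$, with $f : c \to (S_q,u_q)$ a morphism, is contractible. Here $(q,f) \leq (q',f')$ if $q \leq q'$ and $f'$ is the composite of $f$ with $S_q \to S_{q'}$.

\begin{lem} \label{resolution}
Every graph $G$ has a resolution. If $\F$ is closed and $G$ is finite, it has a finite resolution.
\end{lem}

\begin{proof}
Let $Q$ consist of the strings $c_0 \to \dots \to c_d$ of morphisms of $\C$, with integer labels $n_0 < \dots < n_d$ on their objects. Put $q \leq q'$ if $q'$ is obtained from $q$ by deleting labeled objects and composing arrows. The labels determine which objects were deleted, so $q \mapsto c_0$ is a functor $Q \to \C$.

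The poset $c {\downarrow} Q$ is non-empty. Let $P$ be a finite subposet, and let $n$ be smaller than all labels in $P$. For $(q,f) \in P$, let $j(q,f)$ be the string obtained by prefixing $q$ with $f : c \to c_0$, giving $c$ the label $n$, and equip it with ${\rm id}_c$. The map $j$ is order-preserving. Also $j(q,f)$ lies below both $(q,f)$ and the one-term string $c$ labeled $n$. So $P \hookrightarrow c {\downarrow} Q$ is null-homotopic, and $c {\downarrow} Q$ is contractible.

If $\F$ is closed, we may instead let $Q$ be the poset of subgraphs of $G$ isomorphic to members of $\F$. For $c = (U,u)$, the poset $c {\downarrow} Q$ has a least element, the image of $u$. This $Q$ is finite if $G$ is.
\end{proof}

\begin{lem} \label{descent}
For a resolution $Q$ and $T \in \F$, the map $\hocolim_Q \Hom(T,S_q) \to \Hom(T,G)$ is a homotopy equivalence.
\end{lem}

\begin{proof}
We may replace $\Hom$ by $\Sing$. The homotopy colimit of the sets $\Sing(T,S_q)_d$ is the disjoint union, over $u \in \Sing(T,G)_d$, of the nerves of the posets $(T[d],u) {\downarrow} Q$. These are contractible, so the map to the discrete set $\Sing(T,G)_d$ is a weak equivalence for every $d$. A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of realizations.
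\end{proof}

\begin{prop} \label{lower}
If $\Lambda(K) \neq \emptyset$, there is an $\F$-equivalence $M \to G$ such that $M$ has a homomorphism to $K$. If $\F$ is closed and $G$ is finite, then $M$ can be taken finite.
\end{prop}

\begin{proof}
Take a resolution $Q$, finite in the second case. A point of $\Lambda(K)$ restricts to a point of the homotopy limit over $Q^{\rm op}$. This is a family of continuous maps
\[
z_q : |Q_{\geq q}| \longrightarrow \Hom(S_q,K)
\]
such that $z_q(y) = z_{q'}(y)|_{S_q}$ whenever $q \leq q'$ and $y \in |Q_{\geq q'}|$. Here and below, restriction means composition with $S_q \to S_{q'}$.

For $y \in |Q|$, let $C(y)$ be the chain whose open simplex contains $y$. Put $q(y) = \min C(y)$ and $\varphi_y = \supp z_{q(y)}(y) \in \Hom(S_{q(y)},K)$. For each $x \in |Q|$, choose a graph homomorphism $f_x \leq \varphi_x$, and put
\[
O_x = \{\, y \in |Q| \ \mid \ C(y) \supset C(x) \text{ and } f_x|_{S_{q(y)}} \leq \varphi_y \,\}.
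\]
This set contains $x$, and we claim that it is open. Let $y \in O_x$, and let $C \supset C(y)$ be a chain with least element $q$. Then $\supp z_q(y) = \varphi_y|_{S_q} \geq f_x|_{S_q}$. So $\supp z_q(y') \geq f_x|_{S_q}$ for all $y' \in |C|$ near $y$. In any closed simplex containing $y$, the points near $y$ lie in the open simplices of finitely many such chains $C$. This proves the claim.

By (F), there is a subdivision $\Sigma$ of $|Q|$ in which the closed star of each vertex $a$ lies in some $O_{x_a}$. It is finite if $Q$ is. For a simplex $\tau$ of $\Sigma$, choose an interior point $y_\tau$ and put $S_\tau = S_{q(y_\tau)}$. If $\sigma \subset \tau$, then $q(y_\tau) \leq q(y_\sigma)$. So we obtain a system of graphs on $\Sigma$. Let $M = M(\Sigma,S)$. The maps $u_q$ induce a homomorphism $M \to G$.

For each $q$, the simplices $\tau$ with $q(y_\tau) \geq q$ form a triangulation of the cone $|Q_{\geq q}|$. By (C), the map $\hocolim_\tau \Hom(T,S_\tau) \to \hocolim_Q \Hom(T,S_q)$ is a homotopy equivalence. Proposition \ref{hocolim} and Lemma \ref{descent} now show that $M \to G$ is an $\F$-equivalence.

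For a vertex $a$ of $\Sigma$, let $g_a : S_{\{a\}} \to K$ be the restriction of $f_{x_a}$. If $a \in \tau$, then $y_\tau \in O_{x_a}$, and hence
\begin{equation} \label{star}
g_a(v_{\{a\}}) \in \varphi_{y_\tau}(v) \quad \text{for all } v \in V(S_\tau).
\end{equation}
For each vertex $(v,x)$ of $M$, choose $a$ with $x(a) = m$, and send $(v,x)$ to $g_a(v_{\{a\}})$. Suppose that $(v,x) \sim (w,x')$, and that $a$ and $b$ were chosen for these vertices. Both lie in $\rho = \supp x \cap \supp x'$, and $v_\rho \sim w_\rho$. By (\ref{star}), the two images lie in $\varphi_{y_\rho}(v_\rho)$ and $\varphi_{y_\rho}(w_\rho)$. So they are adjacent in $K$, and we have a homomorphism $M \to K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $r \geq 2$ bounding the diameters in $\F$. The maps $u \in \Hom(U,G)$ are strictly compatible, so $\Lambda(G) \neq \emptyset$. In particular, $c_\F(G)$ is defined and is at most $\chi(G)$.

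Keep $\C$ fixed. By (A), every $\F$-equivalence $H' \to H''$ induces a weak equivalence $\Lambda(H') \to \Lambda(H'')$. Hence $\Lambda(H) \neq \emptyset$ for every $H$ which is $\F$-equivalent to $G$. An $n$-coloring of $H$ then gives a point of $\Lambda(K_n)$. This proves $\chi(H) \geq c_\F(G)$.

Conversely, let $n \geq c_\F(G)$. Proposition \ref{lower} gives an $\F$-equivalence $M \to G$ with $\chi(M) \leq n$.

Suppose that $\F$ has a bipartite member $T$. Then $K_2$ is a retract of $T$. So the $\Z_2$-map $B(M) \to B(G)$ is a retract of a homotopy equivalence, and is itself one. Hence $M$ is non-bipartite, and Theorem \ref{raise} applied to $M$ gives the required graph.

Otherwise, every $T \in \F$ contains an odd cycle of length at most $2r+1$. Take $X$ from Lemma \ref{specker} with $L = 2r+1$ and $\chi(X) = n$. Then $\Hom(T,X) = \emptyset$ for all $T \in \F$, so $H = M \sqcup X$ has the required properties.

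In both cases $H$ is finite if $M$ and $n$ are.
\end{proof}

The following consequence of (A) is a convenient way to bound $c_\F(G)$.

\begin{lem} \label{criterion}
If there are a $\C^{\rm op}$-diagram $E$ of contractible spaces and a natural map $E(U,u) \to \Hom(U,K_n)$, then $c_\F(G) \leq n$. \qed
\end{lem}

\begin{proof}[Proof of Corollary \ref{complete}]
The condition is necessary, because an $n$-coloring of $H$ induces an $\Sym_k$-map. Conversely, let $\psi : \Hom(K_k,G) \to \Hom(K_k,K_n)$ be an $\Sym_k$-map, and let $\F$ be the closed family of complete $k$-partite graphs.

For $(U,u) \in \C$ and a homomorphism $\ell : U \to K_k$, put
\[
P_\ell = \{ \eta \in \Hom(K_k,G) \mid u \leq \eta\ell \}.
\]
This poset has a least element, $i \mapsto u(\ell^{-1}(i))$. The group $\Sym_k$ acts on $\coprod_\ell P_\ell$ by $\gamma(\ell,\eta) = (\gamma\ell,\eta\gamma^{-1})$, and permutes the summands simply transitively. So the quotient $E(U,u)$ is contractible. It is contravariant in $(U,u)$, and $[\ell,z] \mapsto \ell^*\psi(z)$ is a natural map to $\Hom(U,K_n)$. Hence $c_\F(G) \leq n$.

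Theorem \ref{main} gives a finite graph $H$ which is $\F$-equivalent to $G$ and has $\chi(H) = n$. Since $\Sym_k$ acts freely on $\Hom(K_k,-)$, the equivalences are equivariant by (E). The last assertion follows from $\Hom(K_2,K_n) \cong_{\Z_2} S^{n-2}$ \cite{BK1}.
\end{proof}

\section{Finite graphs}

In this section we prove Theorem \ref{finite}. Let $\Gamma = \Z_6$, with subgroups $\Z_2$ and $\Z_3$. The example rests on the following contrast. A cyclic group acting simplicially on a finite contractible complex has a fixed point, by the Lefschetz theorem. On the other hand, Conner and Floyd \cite{CF} constructed a contractible $4$-dimensional $\Gamma$-CW-complex $W$ with $W^\Gamma = \emptyset$.

We recall their construction. Let a generator act on $S^3 \subset \mathbb{C}^2$ by $(z,w) \mapsto (-z,e^{2\pi i/3}w)$. After normalization, $(z,w) \mapsto (z^3,w^4)$ is an equivariant self-map of degree $12$. Changing it on a free orbit of discs alters the degree by any multiple of $6$. So there is an equivariant cellular self-map of degree $0$, and $W$ is its mapping telescope.

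Call a graph \emph{square-simply connected} if filling its $4$-cycles with discs gives a simply connected space. This property is unaffected by folds.

\begin{lem} \label{cover}
For every $n$ there are a finite stiff graph $G$ with $\chi(G) \geq \max(n,4)$ and a regular covering of graphs $\pi : T \to G$ with deck group $\Gamma$, such that:
\begin{itemize}
\item[(i)] $T$ is square-simply connected;
\item[(ii)] closed walks of length $4$ in $G$ lift to closed walks in $T$;
\item[(iii)] $T$ has a $\Z_2$-invariant $5$-coloring and a $\Z_3$-invariant $5$-coloring.
\end{itemize}
\end{lem}

\begin{proof}
Take a finite connected graph $X$ with a $4$-balanced orientation and $\chi(X) \geq \max(n,4)$. Let $X'$ be the covering graph on $V(X) \times \Z_6$, in which $(x,i) \sim (y,i+\omega(x,y))$ for $x \sim y$. It is connected. Otherwise the values of $\omega$ on closed walks would be all even or all divisible by $3$, and $X$ would be $3$-colorable. The graph $X'$ is properly colored by $i \bmod 2$, and also by $i \bmod 3$.

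Each cycle $C$ of $X'$ is even. Let $D_C$ be the following quadrangulated disc. Take three copies $C \times \{0,1,2\}$ of $C$, join $(c,j)$ to $(c,j+1)$, and add a vertex adjacent to every second vertex of $C \times \{2\}$. For every $C$ and every $\gamma \in \Gamma$, attach a copy of $D_C$ to $X'$ by $(c,0) \mapsto \gamma c$. The resulting graph $T_1$ has a free $\Gamma$-action. Its quotient $G_1$ is $X$ with one copy of each $D_C$ attached, and $\pi : T_1 \to G_1$ is a covering.

Property (i) holds for $T_1$, since every cycle of $X'$ bounds a quadrangulated disc. For (iii), use the two colorings of $X'$, and two new colors on the discs minus their boundaries.

For (ii) it suffices to consider $4$-cycles. Those in $X$ are balanced, and those disjoint from $X$ lie in one disc. Consider any other $4$-cycle. A vertex outside $X$ has at most one neighbor in $X$, so the cycle has two or three consecutive vertices outside $X$. If it has two, it is the image of a square of some $D_C$, and it lifts. If it has three, they form a path $(c,1),(c',1),(c'',1)$ with $\pi(c) = \pi(c'')$. This is impossible, because $\pi$ is injective on the neighbors of $c'$.

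Finally, suppose $N(v) \subset N(w)$ in $G_1$, with $v \neq w$. By (ii), the neighborhood of each lift of $v$ lies in that of some lift of $w$. So we can fold $v$ and all its lifts. This preserves (i)--(iii) and the chromatic number of the base. We repeat until the base is stiff.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Take $\pi : T \to G$ as in Lemma \ref{cover}.

We first show $c_{\{T\}}(G) \leq 25$. Let $J$ be the join of five copies of the $\Gamma$-set $\Gamma/\Z_2 \sqcup \Gamma/\Z_3$. For every proper subgroup $\Gamma'$, the fixed set $J^{\Gamma'}$ is a join of five non-empty sets, so it is $3$-connected. All stabilizers in $W$ are proper and $\dim W = 4$. Hence a $\Gamma$-map $W \to J$ can be built cell by cell.

Divide $25$ colors into five palettes of size five. By (iii), the $j$-th copy of $\Gamma/\Z_2 \sqcup \Gamma/\Z_3$ maps equivariantly to the set of colorings of $T$ from the $j$-th palette. A simplex of $J$ selects at most one coloring from each palette, and the union of these is a multi-homomorphism. We obtain $\Gamma$-maps $W \to J \to \Hom(T,K_{25})$. Call the composite $\psi$.

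Let $(U,u) \in \C_{\{T\}}(G)$. The graph $U$ folds to $T$, so it is square-simply connected. By (ii), $u$ lifts to a homomorphism $\ell : U \to T$. The group $\Gamma$ acts simply transitively on the set $L(U,u)$ of lifts. Let $E(U,u)$ be the quotient of $L(U,u) \times W$ by the action $\gamma(\ell,w) = (\gamma\ell,\gamma^{-1}w)$. It is contractible, and $[\ell,w] \mapsto \ell^*\psi(w)$ is a natural map to $\Hom(U,K_{25})$. Lemma \ref{criterion} gives the bound.

Now let $H$ be finite and $\{T\}$-equivalent to $G$. If $\eta \geq \pi$ and $w \in \eta(t)$, then $N(\pi(t)) = \pi(N(t)) \subset N(w)$. Since $G$ is stiff, $w = \pi(t)$. So $\pi$ is an isolated point of $\Hom(T,G)$, and it is fixed by $\Gamma$. The maps in the zigzag commute with $\Gamma$. Hence $\Hom(T,H)$ has a $\Gamma$-invariant contractible component. This component is a finite complex, so a generator of $\Gamma$ fixes a point of it, and therefore fixes the support of that point. A $\Gamma$-invariant multi-homomorphism yields a homomorphism $G = T/\Gamma \to H$. Thus $\chi(H) \geq \chi(G) \geq n$.
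\end{proof}

\section{Families of unbounded diameter}

In this section we prove Theorem \ref{dichotomy}. A \emph{dumbbell} consists of two disjoint cycles, its \emph{ends}, joined by a path, its \emph{handle}.

\begin{lem} \label{dumbbell}
Let $\F$ be as in Theorem \ref{dichotomy}, and suppose that its stiff members have unbounded diameter. Then either $\F$ contains arbitrarily long cycles, or there are $a,a' \neq 4$ such that $\F$ contains dumbbells with ends $C_a$ and $C_{a'}$ and arbitrarily long handles.
\end{lem}

\begin{proof}
Suppose that all cycles in $\F$ have length at most $s$. Then every block of a member of $\F$ has diameter at most $s$. So there are stiff members having two end blocks arbitrarily far apart.

An end block of such a graph is not a single edge, since its leaf could be folded. Nor is it $K_{2,t}$ with $t \geq 2$. Indeed, one of the two vertices in the part of size two is not a cut vertex, and it could be folded onto the other. An ear decomposition shows that the graphs $K_{2,t}$ are the only $2$-connected graphs in which every cycle has length $4$. So both end blocks contain a cycle of length different from $4$. Join these cycles by a shortest path. Only finitely many pairs of lengths are possible, so one pair occurs with arbitrarily long handles.
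\end{proof}

We detect colorability by winding numbers. Identify the hexagon $B(K_3)$ with $\R/6\Z$, so that each side has length $1$ and the involution adds $3$. Let $Z$ be a graph and $\theta : B(Z) \to \R/6\Z$ a $\Z_2$-map. For each non-isolated vertex $v$, the elements of $B(Z)$ with first entry $\{v\}$ form a contractible subspace. Choose a real lift $\theta_v$ of $\theta$ on it. For $v \sim w$, put
\[
\delta(v,w) = \theta_v(v,w) - \theta_w(w,v) \in 3+6\Z .
\]
Then $\delta(w,v) = -\delta(v,w)$. For a walk $R$, we write $\delta(R)$ for the sum over its steps and $|R|$ for its length. The next lemma is the potential argument of Minty \cite{Minty}.

\begin{lem} \label{minty}
If $Z$ is connected and $\delta(R) \leq |R|$ for every closed walk $R$, then $\chi(Z) \leq 3$.
\end{lem}

\begin{proof}
Fix a vertex $v_0$. Let $h(v)$ be the minimum of $|R| - \delta(R)$ over the walks $R$ from $v_0$ to $v$. These numbers are even integers, and the hypothesis bounds them from below. For $v \sim w$ we have $h(w) \leq h(v)+1-\delta(v,w)$, and likewise with $v$ and $w$ exchanged. So the odd integer $h(w)-h(v)+\delta(v,w)$ is $\pm 1$. Since $3$ divides $\delta(v,w)$, the map $h \bmod 3$ is a coloring.
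\end{proof}

Let $P = (t_0,\dots,t_\ell)$ be a walk in a finite graph $T$, and write $\eta_i = \eta(t_i)$ for $\eta \in \Hom(T,Z)$. For $0 < i < \ell$, the inequalities
\[
(\eta_i,\eta_{i-1}) \leq (\eta_i,\eta_{i-1} \cup \eta_{i+1}) \geq (\eta_i,\eta_{i+1})
\]
give a homotopy between two maps $\Hom(T,Z) \to B(Z)$. Measure the real change of $\theta$ along this homotopy, and add over $i$. This defines a continuous function $\Theta : \Hom(T,Z) \to \R$. By equivariance,
\begin{equation} \label{congruence}
\Theta \equiv \theta(\eta_{\ell-1},\eta_\ell) - \theta(\eta_1,\eta_0) \pmod 3 .
\end{equation}
At a graph homomorphism $f$, with $v_i = f(t_i)$, we have
\begin{equation} \label{value}
\Theta(f) = \sum_{i=1}^{\ell-2} \delta(v_i,v_{i+1}) + \theta_{v_{\ell-1}}(v_{\ell-1},v_\ell) - \theta_{v_1}(v_1,v_0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Every member of $\F$ folds to a stiff member. If the stiff members have bounded diameter, then (1) holds by Theorem \ref{raise}, and (2) fails. Suppose that they do not. Then (1) fails, and we prove (2).

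By Lemma \ref{dumbbell}, $\F$ contains graphs $T_L$, for arbitrarily large $L$, of one of the following two kinds.
\begin{itemize}
\item[(a)] $T_L = C_L$. Let $P$ go once around the cycle and then repeat its first edge. Put $G = K_3$.
\item[(b)] $T_L$ is a dumbbell with ends $A = C_a$ and $A' = C_{a'}$ and a handle of length $L$. Let $P$ consist of an edge of $A$, the handle, and an edge of $A'$. Let $G$ consist of $A$, a triangle, and $A'$, joined in a row by two bridges.
\end{itemize}
In both cases $G$ is connected and $\chi(G) = 3$. In case (b), $G$ has no $4$-cycle, so the inclusions of $A$ and $A'$ are isolated points of $\Hom(A,G)$ and $\Hom(A',G)$.

Let $\theta : B(G) \to B(K_3)$ be induced by a $3$-coloring, and consider a zigzag of $\F$-equivalences from $G$ to a graph $H$. Since $K_2 \in \F$, it induces $\Z_2$-homotopy equivalences on $B(-)$ by (E). So each graph $Z$ in the zigzag has a $\Z_2$-map $\theta : B(Z) \to \R/6\Z$, and these maps are compatible up to $\Z_2$-homotopy. In case (b), the two isolated points correspond to contractible components $\mathcal{A} \subset \Hom(A,Z)$ and $\mathcal{A}' \subset \Hom(A',Z)$, because $A,A' \in \F$.

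For each such $Z$ we define a locally constant function $\Phi$. In case (a), let $\Phi = \Theta$ on $\Hom(T_L,Z)$. In case (b), choose a real lift $\alpha$ of $\theta(\eta_1,\eta_0)$ on $\mathcal{A}$, and a real lift $\alpha'$ of $\theta(\eta_{\ell-1},\eta_\ell)$ on $\mathcal{A}'$. Let $\Phi = \Theta + \alpha - \alpha'$, defined on the components of $\Hom(T_L,Z)$ which restrict into $\mathcal{A}$ and $\mathcal{A}'$. In both cases $\Phi$ takes values in $3\Z$ by (\ref{congruence}).

Let $s_L(Z)$ be the supremum of the differences between values of $\Phi$. It does not depend on the lifts. It is unchanged by a $\Z_2$-homotopy of $\theta$, since $\Phi$ varies continuously in a discrete set. It is also unchanged along the zigzag, since $\Theta$ is natural in $(Z,\theta)$ and an $\F$-equivalence induces a bijection on the components in question.

For $Z = G$, each of the at most $L+1$ summands defining $\Theta(f)$ has absolute value at most $1$ when $f$ is a graph homomorphism. Every component contains a graph homomorphism, and $\alpha$ and $\alpha'$ are constants. Therefore
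\begin{equation} \label{spread}
s_L(H) = s_L(G) \leq 2(L+1).
\end{equation}

The space $B(H)$ is connected. So, apart from isolated vertices, $H$ is connected and non-bipartite. Let $R$ be a closed walk of positive length in $H$. In case (b), fix graph homomorphisms $g \in \mathcal{A}$ and $g' \in \mathcal{A}'$. Any two non-isolated vertices of $H$ are joined by walks of every sufficiently large length. So there is a constant $c$, independent of $L$, such that the following is possible for large $L$ with $k = \lfloor (L-c)/|R| \rfloor$.

We choose homomorphisms $f_\pm : T_L \to H$ which send the cycle in case (a), or the handle in case (b), to the walks $R_1 R^{\pm k} R_2$. Here $R_1$ and $R_2$ are the same for both signs, and in case (b) both maps restrict to $g$ and $g'$ on the ends. By (\ref{value}),
\[
\Phi(f_+) - \Phi(f_-) = 2k\,\delta(R).
\]
Thus $k\,\delta(R) \leq L+1$ by (\ref{spread}). Letting $L \to \infty$ gives $\delta(R) \leq |R|$. By Lemma \ref{minty}, $\chi(H) \leq 3$, and so $\chi(H) = 3$.
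\end{proof}

\end{document}
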